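\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newtheorem{result}{Result}

\begin{document}

\title{Exact black holes that survive a cosmological bounce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that black holes can survive a cosmological bounce in a generally covariant theory, Einstein gravity with mimetic matter. For every smooth, spatially flat bouncing background we construct exact solutions with any finite number of black holes. They evolve from smooth data, have no shell crossings or naked singularities, and their event horizons remain smooth and disjoint forever. When the late universe is dust dominated we compute the final mass exactly. For the matter bounce of duration $T_b$, a black hole of any mass $M$, present arbitrarily early, can end with any mass between $0$ and $M$. In these solutions marginally trapped spheres exist at all times if $M<4T_b/\sqrt3$, and disappear temporarily if $M>4T_b/\sqrt3$. We also obtain an elementary metric with a regular event horizon at all cosmic times.
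\end{abstract}

\maketitle

\section{Introduction}

The standard cosmological model accounts for a wide range of observations, but it begins with a singularity. Bouncing cosmologies replace that singularity with a smooth passage from contraction to expansion \cite{nov08}. Objects formed during the contraction might then reach our epoch. Black holes are the natural candidates, and they have been proposed as dark matter and as seeds of galaxies \cite{car11,gaz26}.

Their survival cannot be taken for granted. A spatially flat bounce violates the null convergence condition, so neither the singularity theorems nor the area theorem apply. The mechanism that reverses the contraction of the universe might also reverse the collapse inside a black hole, or expose its singularity.

Carr and Coley \cite{car11} estimated which black holes could avoid merging before the bounce. Clifton, Carr and Coley \cite{cli17} built black hole lattices at the minimum of the expansion, and Coley \cite{col20} studied their horizons near that instant. P\'erez, Perez Bergliaffa and Romero \cite{per21} examined the McVittie metric. P\'erez and Romero \cite{per22} then argued that the comoving generalized McVittie metric, with one particular bouncing scale factor, contains at all epochs a black hole whose mass is proportional to the scale factor. This law has since been applied to populations \cite{pin26}. The metric of Ref.~\cite{per22} is prescribed, however, and its source is read off from the Einstein tensor. Moreover, it coincides with the Thakurta metric, whose would-be horizon is a curvature singularity \cite{har22,sat22}. Cosmological black holes with regular horizons are known \cite{sat22,cad26}, but their stresses are again inferred from an ansatz for the geometry.

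The strongest evidence obtained from field equations is numerical. Corman, East and Ripley \cite{cor22} evolved single black holes, with and without spin, through a bounce driven by a ghost scalar. Over the finite time covered by their simulations the event horizon persists, although the apparent horizon of a large black hole disappears for a while. Recent analytic studies in modified gravity are perturbative and hold only near the bounce \cite{yil26a,yil26b}.

Here we give what is, to our knowledge, the first proof of survival through a spatially flat bounce that is nonperturbative, global in time, and based on an action. It covers every smooth scale factor and any finite number of black holes. We also determine the final mass, find the mass at which the trapping horizon is interrupted, and give a closed-form black hole that exists at all epochs.

Three ingredients are borrowed: the matter model \cite{lim10,cha14}, the local form of the metrics with homogeneous pressure \cite{sza77}, and the idea of replacing comoving balls of a homogeneous universe \cite{ein45}. Our contribution is the construction of global solutions and the analysis of their horizons. We set $G=c=1$.

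\section{Bouncing background and matter model}

We adopt the action \cite{lim10,cha14}
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac{\mathcal R}{16\pi}-\frac{\lambda}{2}\left(\nabla_\mu\phi\nabla^\mu\phi+1\right)-V(\phi)\right].
\end{equation}
The field equations are $\nabla_\mu\phi\nabla^\mu\phi=-1$ and
\begin{equation}\label{einstein}
G_{\mu\nu}=8\pi\left(\lambda\nabla_\mu\phi\nabla_\nu\phi-Vg_{\mu\nu}\right).
\end{equation}
The remaining equation, $\nabla_\mu(\lambda\nabla^\mu\phi)=dV/d\phi$, follows from the Bianchi identity. The source is a perfect fluid in geodesic motion, with $\rho=\lambda+V$ and $p=-V$. It obeys the dominant energy condition wherever $\lambda\ge0$ and $V\ge0$.

Let $a(t)$ be any smooth positive function, and write $H=\dot a/a$ and $u=a^{3/2}$. The flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) metric with scale factor $a$ solves the field equations with $\phi=t$ and $4\pi\lambda=-\dot H$, provided that \cite{cha14}
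\begin{equation}\label{V}
6\pi V(t)=\ddot u/u .
\end{equation}
The background therefore fixes the theory, and nothing in the action will depend on the black holes. We place the bounce at $t=0$.

Our main example is the matter bounce used in Ref.~\cite{per22},
\begin{equation}\label{bounce}
a=a_b(1+x^2)^{1/3},\qquad x=t/T_b .
\end{equation}
Its potential is $V=[6\pi T_b^2(1+x^2)^2]^{-1}$, and $\lambda>0$ for $|t|>T_b$. Chamseddine, Mukhanov and Vikman \cite{cha14} found that the flat homogeneous solutions for this potential either bounce or collapse, according to the value of an integration constant. We shall let that constant, and the spatial curvature, vary with position.

It is useful to see why the metric of Ref.~\cite{per22} does not settle the question for this background. It reads $ds^2=-f\,dt^2+a^2(dr^2/f+r^2d\Omega^2)$, with $f=1-2m_0/r$. In terms of the conformal time $\tau$, an ingoing radial light ray has $a\propto\tau^2$ and $f\propto e^{-\tau/2m_0}$ asymptotically. Its affine length, proportional to $\int a^2|dr|$, is finite, while the Ricci scalar $6(\dot a^2+a\ddot a)/(a^2f)$ diverges along it. The obstruction of Refs.~\cite{har22,sat22} thus applies to the bounce \eqref{bounce}.

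\section{Lema\^itre--Tolman spacetime: homogeneous pressure case}\label{sec:LT}

Take $\phi=t$ and
\begin{equation}\label{metric}
ds^2=-dt^2+\frac{R'^2}{1-k(r)}\,dr^2+R(t,r)^2d\Omega^2,
\end{equation}
where a prime denotes $\partial_r$ and a dot denotes $\partial_t$ at fixed $r$. The Misner--Sharp mass \cite{mis64} is
\begin{equation}\label{m}
m=\tfrac12R(\dot R^2+k).
\end{equation}
The Einstein tensor is diagonal, with
\begin{gather*}
G^t{}_t=-\frac{2m'}{R^2R'},\qquad G^r{}_r=-\frac{2R\ddot R+\dot R^2+k}{R^2},\\
G^\theta{}_\theta=G^\varphi{}_\varphi=G^r{}_r+\frac{R}{2R'}\,\partial_rG^r{}_r .
\end{gather*}
Hence Eq.~\eqref{einstein} reduces to $G^r{}_r=-8\pi V(t)$, together with $m'=4\pi(\lambda+V)R^2R'$, which determines $\lambda$ \cite{sza77}. With $y=R^{3/2}$, the first of these equations becomes
\begin{equation}\label{y}
\ddot y=6\pi Vy-\tfrac34k\,y^{-1/3}.
\end{equation}
It follows that
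\begin{equation}\label{cons}
\dot m=4\pi VR^2\dot R,\qquad \partial_t(\lambda R^2R')=-\dot VR^2R'.
\end{equation}

Choose an initial time $t_0<0$ and factor out the background:
\begin{equation}\label{w-def}
R=r\,a\,w^{2/3},\quad k=r^2\kappa(r),\quad s(t)=\int_{t_0}^t\frac{dt'}{a^3}.
\end{equation}
By Eq.~\eqref{V}, $\partial_t^2(uw)-6\pi Vuw=u^{-3}w_{ss}$. The potential then drops out of Eq.~\eqref{y}, and each shell obeys
\begin{equation}\label{w}
w_{ss}=-\tfrac34\kappa a^4w^{-1/3},\quad w|_{s=0}=1,\quad w_s|_{s=0}=-\beta(r).
\end{equation}
The condition $w=1$ fixes the radial label. The free data are $\beta$, the excess contraction rate, and $\kappa$, the binding of the shell.

We call the data \emph{admissible} if, for some $0<r_c<r_e$,
\begin{itemize}
\item $\beta$ and $\kappa$ are smooth, nonnegative and nonincreasing, and $r^2\kappa<1$;
\item both are constant for $r\le r_c$ and vanish for $r\ge r_e$.
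\end{itemize}
The core $r\le r_c$ is then homogeneous, as in Ref.~\cite{opp39}, so the center is smooth. Outside the ball $r\le r_e$ we have $w=1$, and the solution is exactly the background. We write $R_e=r_ea$.

The function $w$ is concave and nonincreasing in $s$. A shell therefore exists forever unless $w$ reaches zero at a finite time $t_s(r)$. The spacetime is the open set $t<t_s(r)$ of the region $t\ge t_0$. If $w$ is extended by zero beyond $t_s$, it is continuous: once $w$ is small on one shell it is small on the neighboring shells, and it can only decrease.

We first exclude shell crossings (for dust, see Ref.~\cite{hel85}). Let $r_1<r_2$ and $\Delta=w_2-w_1$, where subscripts label the two shells. Then
\begin{equation*}
\Delta_{ss}=\tfrac34a^4\left[(\kappa_1-\kappa_2)w_1^{-1/3}+\kappa_2\left(w_1^{-1/3}-w_2^{-1/3}\right)\right].
\end{equation*}
By the mean value theorem the right side is $Q+P\Delta$, with $P,Q\ge0$. Initially $\Delta=0$ and $\Delta_s\ge0$. Every Picard iterate of this linear equation is nonnegative, so $\Delta\ge0$ while both shells exist. Thus $t_s$ is nondecreasing, $w'\ge0$, and
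\begin{equation}\label{nocross}
R'\ge R/r=a\,w^{2/3}>0,\qquad R\le ra .
\end{equation}
The solution is consequently smooth wherever $w>0$.

We assume from now on that the core collapses before the bounce, $t_c\equiv t_s(0)<0$. Since $w\le1-\beta s$, it suffices to take $\beta(0)\,s(0)>1$, where $s(0)$ is the value at $t=0$. This can be done in every background and for every $r_e$.

Next consider a shell close to collapse. Concavity gives $w_s\le(w-1)/s$. For $w\le1/2$ and $t\le t_3$ we therefore have
\begin{equation}\label{fall}
\dot R=HR+\frac{2r\,w_s}{3a^2w^{1/3}}\le HR-\frac{r}{3a^2s(t_3)\,w^{1/3}} .
\end{equation}
For $r\ge r_c$ and bounded $t$, small $R$ implies small $w$. So for each $t_3$ there is $R_1>0$ such that
\begin{equation}\label{trap}
\dot R\le-2\quad\text{if}\quad r\ge r_c,\ \ t\le t_3,\ \ R\le R_1 .
\end{equation}
We take $R_1$ below the minimum of $R_e$ on $[t_0,t_3]$. In the comoving frame the Kretschmann scalar is a sum of squares, one of which is $16m^2/R^6\ge4(\dot R/R)^4$. It diverges as $w\to0$, so $t=t_s(r)$ is a curvature singularity.

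\subsection{Radial null geodesics and event horizon}\label{sec:EH}

Along any future-directed causal curve,
\begin{equation}\label{ray}
\frac{dr}{dt}\le\frac{\sqrt{1-k}}{R'},\qquad \frac{dR}{dt}\le\dot R+\sqrt{1-k}.
\end{equation}
Equality holds for outgoing radial null geodesics, which we call \emph{rays}.

We define the black hole region as the set of events from which no causal curve reaches the FLRW exterior. If $\int^\infty dt/a=\infty$, as for Eq.~\eqref{bounce}, every exterior event can signal future null infinity $\mathcal J^+$, and every signal that reaches $\mathcal J^+$ passes through the exterior. The definition then agrees with the usual one.

\subsubsection{Absence of naked singularities}

Let $\gamma$ be a causal curve defined for $\bar t<t\le t_3$, with $\bar t\ge t_0$. We claim that $w$ is bounded away from zero on $\gamma$. If $\bar t<t_c$, this follows from $w(t,r)\ge w(t,0)$ near $\bar t$. If $\bar t\ge t_c$, the curve lies in $r>r_c$. By Eqs.~\eqref{trap} and \eqref{ray}, $R$ decreases along it whenever $R\le R_1$. Hence $R$ is never smaller than the lesser of $R_1$ and its value at $t_3$, which proves the claim.

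By Eq.~\eqref{nocross}, the spatial metric along $\gamma$ is then bounded below by a constant multiple of $dr^2+r^2d\Omega^2$. The curve has bounded comoving speed and converges as $t\to\bar t$ to a point where $w>0$. Every past-inextendible causal curve therefore reaches $t=t_0$. This slice is a Cauchy surface, and no observer sees the singularity.

\subsubsection{Persistence of the horizon}

A ray \emph{escapes} if it reaches $r>r_e$, and it \emph{crashes} if it reaches $w=0$ in finite time. Since $r$ increases along it, a ray that does neither exists forever inside the ball.

Escape is an open condition on the starting point. So is crashing, for rays in $r\ge r_c$. To see this, choose $t_2$ later than the crash, $t_3>t_2$, and $R_1<t_3-t_2$ in Eq.~\eqref{trap}. The ray enters the region $R<R_1$, $t<t_2$, and so do its neighbors. There $dR/dt\le-1$, so they all crash before $t_3$.

The same estimate shows that the ray from $(t_1,r_c)$ crashes if $t_1<t_c$ is close enough to $t_c$. Fix any $t_1$ for which that ray crashes. The ray from $(t_1,r_e)$ escapes. Let $r_h(t)$ be the ray that starts at $t_1$ from the largest nonescaping radius in $[r_c,r_e]$. It cannot crash, because the rays just outside it escape. Hence it exists for all $t\ge t_1$, with $r_c\le r_h<r_e$.

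By Eq.~\eqref{ray}, no causal curve crosses $r=r_h(t)$ outward. Conversely, the ray through an event with $r>r_h(t)$ can be traced back to $t_1$ without meeting $r_h$, so it escapes. Thus $r=r_h(t)$ is the event horizon. We denote its areal radius by $R_h(t)$.

These arguments concern only the interior of one ball, and the exterior is undisturbed. They apply simultaneously to several balls, and we reach the following conclusion.

\begin{result}\label{res1}
Let $a(t)$ be any smooth positive scale factor. Place admissible data with $t_c<0$ in finitely many disjoint closed comoving balls, of arbitrary radii. The resulting solution of the theory \eqref{action} is smooth and globally hyperbolic, and is exactly FLRW outside the balls. Each ball contains a black hole that forms before the bounce. From some time $t_1<0$ onward its event horizon is a smooth null hypersurface, with
\begin{equation}\label{bound}
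0<R_h(t)<R_e(t)\qquad(t_1\le t<\infty).
\end{equation}
In particular, the black holes never merge.
\end{result}

Spherical symmetry of the individual holes is not essential. The same $R(t,r)$ solves the field equations for the Szekeres--Szafron metric \cite{sza77}
\begin{equation*}
ds^2=-dt^2+\frac{(R'-RE'/E)^2}{1-k}dr^2+\frac{R^2}{E^2}(d\xi^2+d\zeta^2),
\end{equation*}
where $E=[(\xi-X)^2+(\zeta-Y)^2+Z^2]/2Z$, and $X$, $Y$ and $Z>0$ are arbitrary functions of $r$. Let them vary only within $(r_c,r_e)$, with $r|E'/E|\le1/2$. Equation~\eqref{nocross} gives $R'-RE'/E\ge R'/2$. There are thus no shell crossings, and $dR/dt\le\dot R+2$ on causal curves. Equation~\eqref{trap} also holds with $-3$ in place of $-2$, for a smaller $R_1$. The proof of global hyperbolicity then carries over. On every slice $t\ge t_c$ the events of sufficiently small $R$ cannot signal the exterior, so these deformed black holes also survive.

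\subsection{Mass in the expanding phase}\label{sec:mass}

Suppose now that the late universe is dust dominated, in the sense that
\begin{equation}\label{late}
u/t\to\sigma>0,\qquad \int^\infty t\,|V|\,dt<\infty .
\end{equation}
Then $\ddot u$ is integrable, $\dot u\to\sigma$, and $s$ has a finite limit $s_\infty$. The mass enclosed by $r_e$ tends to
\begin{equation}\label{M}
M=\tfrac29\sigma^2r_e^3 .
\end{equation}

We need two estimates. First, $m=\frac29\dot y^2+\frac12kR$ gives $|\dot y|\le3\sqrt{m/2}$. Also $\dot m=\frac49(\ddot u/u)\,y\dot y$ and $y\le r_e^{3/2}u$. Along every shell of the ball, therefore,
\begin{equation}\label{dm}
\left|\sqrt{m(t'',r)}-\sqrt{m(t',r)}\right|\le\frac{\sqrt M}{\sigma}\int_{t'}^{t''}|\ddot u|\,dt .
\end{equation}
Second, inserting $\dot R^2=2m/R-k$ in Eq.~\eqref{ray} shows that along a ray, for $0<\eta\le1$,
\begin{align}
dR/dt&\ge\eta/2&&\text{if } 2m/R\le1-\eta,\label{out}\\
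dR/dt&\le-\eta/3&&\text{if } 2m/R\ge1+\eta,\ \dot R<0.\label{in}
\end{align}

Define the critical shell by
\begin{equation}\label{rstar}
r_*=\min\{r:\ \kappa(r)=0,\ \beta(r)s_\infty\le1\}.
\end{equation}
Every shell with $0<r<r_*$ collapses. If $\kappa=0$, this follows from $w=1-\beta s$. If $\kappa>0$, suppose that the shell lasts forever. Equation~\eqref{dm} bounds $m$, and hence $R\le2m/k$. The first term on the right of Eq.~\eqref{y} is then integrable, while the second stays below a negative constant. This drives $y$ to zero, a contradiction.

For $r_*\le r\le r_e$ we have $w=1-\beta s\ge1-s/s_\infty$, which exceeds a constant times $1/t$ at late times. Since $w'$ is bounded there,
\begin{equation*}
R'=a\left(w^{2/3}+\tfrac23r\,w^{-1/3}w'\right)=O(t).
\end{equation*}
The integral of $dr/dt=1/R'$ diverges, so every ray in this region escapes. The horizon must stay in $r<r_*$, and it outlasts each shell with $r<r_*$. Hence $r_h\to r_*$, and $k\to0$ along the horizon.

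On the critical shell $\dot y=r_*^{3/2}(\dot uw-\beta/u)$, so $m(t,r_*)$ tends to
\begin{equation}\label{Mf}
M_f=M\left(\frac{r_*}{r_e}\right)^3\left[1-\beta(r_*)s_\infty\right]^2 .
\end{equation}
The mass on the horizon has the same limit. Indeed, by Eq.~\eqref{dm}, $\sqrt m$ changes by an arbitrarily small amount, uniformly in $r$, after a sufficiently late time $t'$, and $m(t',r)$ is continuous at $r_*$.

It remains to locate the horizon. Fix $\ell>0$. If $R_h\ge2M_f+\ell$ at a sufficiently late time, Eq.~\eqref{out} makes $R_h$ grow at least linearly from then on. This contradicts $R_h<R_e=O(t^{2/3})$, so $\limsup R_h\le2M_f$.

If $M_f>0$, it follows that $\dot R^2=2m/R-k$ is eventually positive on the horizon, so $\dot R$ has a fixed sign there. A positive sign would give $dR_h/dt\ge\sqrt{1-k}\to1$, which is excluded. The sign is negative, and Eq.~\eqref{in} applies. If $R_h\le2M_f-\ell$ at a sufficiently late time, the horizon ray crashes, which is also excluded. We conclude:

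\begin{result}\label{res2}
Under the conditions \eqref{late}, each black hole of Result~\ref{res1} satisfies $R_h\to2M_f$ as $t\to\infty$, with $M_f$ given by Eqs.~\eqref{rstar} and \eqref{Mf}. If $\kappa>0$ throughout $r<r_e$, then $M_f=M$.
\end{result}

\subsection{Black holes of prescribed initial and final mass}\label{sec:data}

We now show that the surviving object can be an ordinary black hole of given mass long before the bounce. We use the background \eqref{bounce}, for which $\sigma=a_b^{3/2}/T_b$.

Fix $M>0$, which determines $r_e$ through Eq.~\eqref{M}, and a tolerance $0<\epsilon<1/2$. We choose a small positive $\delta\le\epsilon/8$, and then a sufficiently negative time $t_\epsilon$. Both depend only on $M$, $T_b$ and $\epsilon$. The initial time is any $t_0\le t_\epsilon$, and $a_0$, $H_0$, $x_0$ denote values at that time.

\subsubsection{Initial data}

Set $r_c=M/a_0$. Choose a smooth function $n(r)$ that equals $3$ outside $(r_c,r_e)$, satisfies $0<n<3$ inside, and has $\int_{r_c}^{r_e}n\,dr/r\le\delta$. Define $N(r)$ and $D(r)$ by
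\begin{gather*}
rN'=nN,\qquad N(r_e)=M\,\frac{x_0^2-1}{x_0^2+1},\\
D=\frac{2}{a_0^3}\left[\frac{N(r)}{r^3}-\frac{N(r_e)}{r_e^3}\right].
\end{gather*}
Here $N(r_e)$ is the background value of $\frac{4\pi}{3}\lambda R_e^3$ at $t_0$. The function $D$ is constant in the core, has $D'<0$ on $(r_c,r_e)$, and vanishes outside. For any smooth $\chi(r)$ with values in $[0,1/4]$, put
\begin{align}
\kappa&=a_0^2\int_r^\infty\chi\,|D'|\,dr,\label{kappa}\\
\beta&=\tfrac32a_0^3\left[H_0+\sqrt{H_0^2+D-\kappa/a_0^2}\right].\label{beta}
\end{align}
Both functions are nonnegative and nonincreasing, and they vanish for $r\ge r_e$ because $H_0<0$. On $[r_c,r_e]$ we have $N\le M\le R$ at $t_0$, so $k\le R^2D/4\le N/2R\le1/2$. In the core $k$ is smaller still. The data are thus admissible.

At $t_0$ we have $\dot R/R=H_0-2\beta/3a_0^3$, and Eq.~\eqref{m} yields
\begin{equation*}
m(t_0,r)=\tfrac12R^3(H_0^2+D)=N+\tfrac{4\pi}{3}VR^3 .
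\end{equation*}
The initial density is independent of $\chi$. Since $N'>0$ for $r>0$, we have $\lambda>0$, and the dominant energy condition holds on the initial slice.

If $t_\epsilon$ is early enough, $(1-\delta)^2M\le m(t_0,r)\le M$ on $[r_c,r_e]$. For $t<0$ all shells contract, so $\dot m\le0$ by Eq.~\eqref{cons}. Using Eq.~\eqref{dm} with $\ddot u>0$ and $\dot u=\sigma x/\sqrt{1+x^2}$, we obtain
\begin{equation}\label{mbound}
\frac{|x|}{\sqrt{1+x^2}}-\delta\le\sqrt{\frac mM}\le1
\end{equation}
for $t_0\le t\le0$ and $r_c\le r\le r_e$.

\subsubsection{Event horizon}

Take $t_\epsilon$ so early that Eq.~\eqref{mbound} gives $m\ge(1-\epsilon/2)M$ for $t\le t_\epsilon/2$. Require also that
\begin{equation*}
\epsilon|t|/12>R_e(t)>R_e(t/2)>2M\qquad(t\le t_\epsilon).
\end{equation*}
Consider a ray that starts in $r_c\le r\le r_e$ at a time $t\le t_\epsilon$.
\begin{itemize}
\item If $R\ge2M(1+\epsilon)$, Eq.~\eqref{out} gives $dR/dt\ge\epsilon/4$ while the ray is in the ball. It escapes before the time $t/2$.
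\item If $R\le2M(1-\epsilon)$, Eq.~\eqref{in} gives $dR/dt\le-\epsilon/6$. It crashes before the time $t/2$.
\end{itemize}
The second case includes the ray from $(t_0,r_c)$, where $R=M$. Hence $t_c\le t_0/2<0$, and Sec.~\ref{sec:EH} applies with $t_1=t_0$. The horizon neither escapes nor crashes, so
\begin{equation}\label{early}
|R_h(t)-2M|<2M\epsilon\qquad(t_0\le t\le t_\epsilon).
\end{equation}

The final mass is controlled by $\chi$. Let $\beta_0$ denote the function \eqref{beta} for $\chi=0$. It decreases strictly to zero on $[r_c,r_e]$, and $\beta_0(r_c)s_\infty>1$ because the core collapses. There is thus a unique $\bar r$ with $\beta_0(\bar r)s_\infty=1$.

For $\hat r\in[\bar r,r_e]$, choose $\chi$ positive exactly on $r<\hat r$. Then $\kappa>0$ exactly on $r<\hat r$, and $\beta=\beta_0$ for $r\ge\hat r$. Therefore $r_*=\hat r$. As $\hat r$ runs from $\bar r$ to $r_e$, the mass \eqref{Mf} varies continuously from $0$ to $M$.

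When $\hat r=r_e$, the dominant energy condition is eventually restored everywhere. At $t=2T_b$ the background has $\lambda>0$, so by continuity $\lambda>0$ on all shells beyond some $\tilde r<r_e$. Since $\dot V<0$ for $t>0$, Eq.~\eqref{cons} keeps $\lambda$ positive on those shells. All other shells have collapsed by the finite time $t_s(\tilde r)$.

\subsubsection{Trapping horizons}

The null expansions of the spheres of symmetry are
\begin{equation*}
\theta_{\rm out,in}=\frac2R\left(\dot R\pm\sqrt{1-k}\right).
\end{equation*}
At the edge of the ball $\theta_{\rm out}$ has the sign of $1+r_e\dot a$, and
\begin{equation}\label{edge}
|r_e\dot a|^3=\frac{4M}{3T_b}\,\frac{|x|^3}{(1+x^2)^2}\le\frac{\sqrt3\,M}{4T_b},
\end{equation}
with equality at $|x|=\sqrt3$.

Suppose that $M<4T_b/\sqrt3$. Then $\theta_{\rm out}>0$ at the edge at all times. Each slice also contains a sphere with $\theta_{\rm out}<0$. For $t<t_c$ we may take $r=r_c$, where $R\le M<2m$ and $\dot R<0$. For $t\ge t_c$ we use Eq.~\eqref{trap}. Between that sphere and the edge there is one with $\theta_{\rm out}=0$, and on it $\theta_{\rm in}<0$.

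Suppose instead that $M>4T_b/\sqrt3$, and consider the slice $t=-\sqrt3\,T_b$. We take $t_\epsilon<-2\sqrt3\,T_b$, so the core has already collapsed. Since $R\le R_e=(18MT_b^2)^{1/3}$, Eq.~\eqref{mbound} gives throughout the ball
\begin{equation*}
\frac{2m}{R}\ge\left(1-\frac{2\delta}{\sqrt3}\right)^2\left(\frac{\sqrt3\,M}{4T_b}\right)^{2/3}.
\end{equation*}
This exceeds $1$ for small $\delta$. All these spheres contract, so they are trapped. The exterior spheres are trapped too, by Eq.~\eqref{edge}. We can now collect the conclusions of this subsection.

\begin{result}\label{res3}
Consider the bounce \eqref{bounce}, any $M>0$, and $0<\epsilon<1/2$. There is $t_\epsilon<0$ such that, for every $t_0\le t_\epsilon$ and every $M_f\in[0,M]$, a solution as in Result~\ref{res1} exists with these properties:
\begin{enumerate}
\item Its event horizon exists for all $t\ge t_0$, satisfies Eq.~\eqref{early}, and has $R_h\to2M_f$.
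\item The dominant energy condition holds initially. If $M_f=M$, it also holds everywhere at all sufficiently late times.
\item If $M<4T_b/\sqrt3$, the ball contains a marginally trapped sphere at every time. If $M>4T_b/\sqrt3$, every sphere of symmetry is trapped at $t=-\sqrt3\,T_b$, so no tube of marginal spheres of symmetry crosses that slice.
\end{enumerate}
\end{result}

\subsection{An eternal black hole in Painlev\'e--Gullstrand coordinates}\label{sec:PG}

The initial time can be removed altogether. Assume that $\int_{-\infty}^0dt/a^3$ converges, and measure $s$ from $t=-\infty$. Fill the region $R<R_e$ with shells that have $k=0$ and
\begin{equation*}
R=R_e(t)\,[1-\beta s(t)]^{2/3},\qquad 0<\beta<\infty .
\end{equation*}
They solve Eq.~\eqref{y}, and $-\beta$ serves as a radial label with $R'>0$. Using $R$ itself as a coordinate turns Eq.~\eqref{metric} into
\begin{gather}
ds^2=-dt^2+(dR-v\,dt)^2+R^2d\Omega^2,\label{PG}\\
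v=\alpha R-\sqrt{\frac{2\mu}{R}},\quad \alpha=H+\frac{2\dot s}{3s},\quad \mu=\frac{2r_e^3}{9a^3s^2}.\nonumber
\end{gather}
Note that $\dot\mu=-3\alpha\mu$. For $R\ge R_e$ we use the FLRW metric, which has the same form with $v=HR$.

The two expressions for $v$ agree at $R_e$. Seen from either side, the boundary is generated by geodesics, with extrinsic curvature $K_{tt}=0$ and $K^\theta{}_\theta=1/R_e$. The normal derivative of $\phi$ vanishes. There is thus no surface layer, only a finite jump in density, as in the Einstein--Straus model \cite{ein45}.

Rays obey $dR/dt=1+v$. On any bounded time interval, $v\le-2$ for small $R$. The argument of Sec.~\ref{sec:EH} therefore applies from every starting time, and yields a smooth event horizon with $0<R_h<R_e$ for all real $t$.

For the bounce \eqref{bounce} the metric is elementary. With $\psi=\pi/2+\arctan x\in(0,\pi)$ we have $s=T_b\psi/a_b^3$ and
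\begin{equation}\label{explicit}
\mu=M\,\frac{\sin^2\psi}{\psi^2},\qquad \alpha=\frac{2\sin^2\psi}{3T_b}\left(\frac1\psi-\cot\psi\right).
\end{equation}
Here $0<\alpha\le1/T_b$, so $\mu$ decreases. As $t\to-\infty$, $\alpha\to0$ and $\mu\to M$, and the metric tends to that of Schwarzschild.

The horizon can be bounded explicitly. A ray in the ball with $R\ge2\mu$ has $dR/dt>0$. Since $\mu$ decreases, $R$ subsequently grows at least linearly and overtakes $R_e$. Hence $R_h<2\mu$.

For a lower bound, fix $t$, let $z=\mu(t)/T_b$, and consider the curve $L(t')=2\mu(t')/(1+8z)^2$ for $t'\ge t$. It lies inside the ball, because $R_e^3\ge9MT_b^2/2$ and $16z^2/9<(1+8z)^6$. On this curve
\begin{equation*}
1+v-\dot L=\frac{8\alpha(t')\mu(t')}{(1+8z)^2}-8z<0 .
\end{equation*}
No ray crosses it outward, so $R_h(t)\ge L(t)$.

Finally, let $0<\epsilon<1$. For sufficiently negative $t$ we have $1+v\le-\epsilon/4$ throughout $R\le2M(1-\epsilon)$ during $[t,t/2]$. Rays that start there crash, so $R_h(t)\ge2M(1-\epsilon)$. This gives our last result.

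\begin{result}\label{res4}
Every background with $\int_{-\infty}^0dt/a^3<\infty$ admits a solution \eqref{PG} of the theory \eqref{action} with a smooth event horizon at all cosmic times. For the bounce \eqref{bounce} and any $M>0$,
\begin{equation}
\frac{2\mu(t)}{[1+8\mu(t)/T_b]^2}\le R_h(t)<2\mu(t),
\end{equation}
with $\mu$ given by Eq.~\eqref{explicit}. Moreover, $R_h\to2M$ as $t\to-\infty$, and $R_h\sim2MT_b^2/\pi^2t^2$ as $t\to+\infty$.
\end{result}

The density in the ball is $\rho=3\alpha v/8\pi R$. For the bounce \eqref{bounce} it is negative on the infalling shells, which explains why this black hole loses mass.

\section{Discussion and conclusions}

We have shown that black holes can survive any smooth, spatially flat bounce, as exact solutions of one covariant theory fixed by the background. The existence claim of Ref.~\cite{per22} is thereby established with a regular horizon, and extended from one black hole in one background to arbitrary backgrounds and finite populations.

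Survival of the horizon does not determine the mass. The solutions of Result~\ref{res3} with given $M$ and $t_0$ share a background and an initial density profile, yet their final masses fill the interval $[0,M]$. Nor does survival imply growth in proportion to the scale factor, since $M_f\le M$. In this theory, dust-dominated expansion does not turn a small surviving seed into a supermassive black hole.

Even when $M_f=M$, the horizon need not keep its size in between. Equation~\eqref{bound} gives $R_h(0)<(9MT_b^2/2)^{1/3}$, which is less than $2M$ for $M>3T_b/4$. Large black holes shrink before the bounce and recover their mass by accretion. This is how they avoid the mergers that would be expected if their radii were fixed \cite{car11}.

Result~\ref{res3} provides an exact counterpart of the two regimes seen numerically in Ref.~\cite{cor22}. The threshold belongs to our matter model and family of data, and differs from theirs. For $T_b=10^{-4}$~s, the value adopted in Ref.~\cite{per22}, it is $4T_b/\sqrt3\simeq47\,M_\odot$. The event horizon persists on both sides of it.

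The analysis has definite limits. Mimetic matter has zero sound speed, which is what keeps the exterior homogeneous, so our proofs do not cover the propagating fields of Ref.~\cite{cor22}. The black holes do not rotate. We have not addressed quantum stability where $\lambda<0$, or classical stability under general perturbations, which may produce caustics. Lastly, the solutions shown to retain their mass start at a finite, though arbitrarily early, time, while the eternal solution in the matter bounce loses its mass. Whether a smooth solution in that background can be eternal and also retain its mass remains open.

\end{document}
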